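\documentclass[nofootinbib,prd,notitlepage]{revtex4-1}
\usepackage{hyperref,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Incompressible sources of Weyl spacetimes: A general existence criterion and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when a Weyl exterior can be matched, without surface layers, to a regular static source of homogeneous energy density. For a prescribed exterior and a prescribed (non--minimal) boundary, however strong the field, a source of constant density $\mu_0$ exists as soon as some smooth source has density nowhere smaller than $\mu_0$. We then prove that every asymptotically flat Weyl metric of positive mass is produced by an incompressible star which has positive principal stresses, obeys the weak, strong and dominant energy conditions, and is an exact perfect fluid beneath an arbitrarily thin crust. Weakly gravitating incompressible spheroids of any eccentricity are also obtained. For the prolate $\gamma$ metric, the supremum of the redshift of an equipotential boundary enclosing positive density is shown to behave as $4/(1-\gamma)^2$ when $\gamma\to1$. Finally, it follows that homogeneity does not force the vanishing of the structure scalars which have been proposed as inhomogeneity factors.
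\end{abstract}
\maketitle

\section{Introduction}
The incompressible sphere is the simplest model of a relativistic star, and the usual standard of comparison for more realistic ones. Since the Schwarzschild metric is the only static, asymptotically flat vacuum with a regular horizon \cite{israel}, very compact bodies may be sensitive even to small multipole moments. One would therefore like to have an incompressible model for the other Weyl metrics too. It cannot be a perfect fluid throughout, for then it would be spherical \cite{lindblom,masood}, and so some anisotropy must be allowed.

The general equations for static, axially symmetric, anisotropic sources were set up by Herrera, Di Prisco, Ib\'a\~nez and Ospino \cite{hdio}. They obtained an incompressible isotropic solution, which cannot be joined to a non--spherical exterior. They then gave up both isotropy and homogeneity, and found a second family whose matching was not carried out. They also proposed three structure scalars as inhomogeneity factors, and asked how the limit of compactness depends on the quadrupole moment.

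Matched sources for particular Weyl metrics were built in \cite{hernandez,stewart,hmm}. The most general construction known to us is due to Hern\'andez--Pastora, Herrera and Mart\'\i n \cite{hhm} (see also \cite{hh,ghost}). It assigns to any Weyl exterior a deformation of the incompressible sphere. The density is computed afterwards and is in general no longer constant, and the energy conditions are examined for particular exteriors and ranges of parameters. Static elastic bodies without spherical symmetry exist as well \cite{abs}, but their exterior is not prescribed. We know of no exactly homogeneous source for a non--spherical Weyl metric in the literature.

In this work we show that homogeneity never has to be given up. Theorem \ref{t1} identifies the constant densities compatible with a given exterior and a given boundary, with no smallness assumption. Theorem \ref{t2} and its corollary provide, for every asymptotically flat Weyl metric of positive mass, incompressible sources which satisfy the energy conditions, and whose anisotropy is arbitrarily small and confined to an arbitrarily thin crust. All these solutions are exact, although they are given by convergent procedures and not in closed form.

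Our tools come from the study of scalar curvature. Its local deformation, and the adjustment of mass and center of mass to remove the obstructions, are due to Fischer and Marsden \cite{fm} and Corvino \cite{corvino}; such obstructions are generically absent \cite{bcs}. The interpolation near the boundary is a variant of those in \cite{bmn,bh}, and the former was applied to fill--in problems in \cite{jauregui}. Lohkamp \cite{lohkamp} showed that scalar curvature can be lowered almost to any prescribed function. We lower it by means of short gravitational waves, whose effective energy is well known \cite{brill,isaacson,burnett}. On manifolds without boundary, reaching a constant exactly in this way is the Riemannian version of the reverse Burnett problem \cite{hl}.\footnote{We recall that a recent preprint by J. Wan treats that problem. We have not been able to consult it, and use no result from it.} Here the two fundamental forms of the boundary, and the axial symmetry, have to be preserved as well.

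The plan is the following. Section II fixes the setting and states three auxiliary lemmas. The general criterion is proved in section III. Stars with an isotropic core and spheroids are constructed in sections IV and V. Section VI deals with the limit of compactness, and section VII with the inhomogeneity factors. A summary and some open problems are given in section VIII, and the lemmas are proved in the Appendix.

\section{The metric and the source}
We write the line element as
\begin{equation}
ds^2=-A^2dt^2+g_{ij}dx^idx^j ,\qquad A>0 .
\end{equation}
Unless otherwise stated, all regions, functions and tensors are invariant under rotations about the $z$ axis and under $\phi\to-\phi$. In isothermal coordinates on the meridian plane, $g$ then takes the form $B^2(dr^2+r^2d\theta^2)+D^2d\phi^2$ used in \cite{hdio}. Differentiability always refers to Cartesian components, so that it includes regularity on the axis.

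Let $R_{ij}$, $R$, $\nabla$ and $\Delta$ refer to $g$. The Einstein equations give the energy density and the stresses:
\begin{equation}
16\pi\mu=R,\qquad
8\pi P_{ij}=R_{ij}-\tfrac12Rg_{ij}-\frac1A\left(\nabla_i\nabla_jA-g_{ij}\Delta A\right).
\label{ein}
\end{equation}
As in \cite{hdio,hhm}, the matter is a general anisotropic fluid. We call it incompressible, or homogeneous, if $\mu$ is constant.

The body occupies a region $\Omega$ diffeomorphic to a closed ball, with smooth boundary $\Sigma$ and outward unit normal $n$. Outside we are given a Weyl metric $(A_E,g_E)$, smooth up to $\Sigma$:
\begin{equation}
A_E=e^{\psi},\qquad g_E=e^{-2\psi}\left[e^{2\Gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\end{equation}
Here $\psi$ is harmonic in flat space, $\Gamma_\rho=\rho(\psi_\rho^2-\psi_z^2)$, $\Gamma_z=2\rho\psi_\rho\psi_z$, and $\Gamma=0$ on the axis. We denote by $H$ the mean curvature of $\Sigma$ (the sum of its principal curvatures), and by $K$ its Gaussian curvature.

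A {\it source of class} $C^k$, $k\ge2$, is a pair $(A,g)$ of class $C^k$ on $\Omega$ which agrees with $(A_E,g_E)$ on $\Sigma$, together with its first derivatives. These are the Darmois conditions written in admissible coordinates. By the Gauss--Codazzi equations they imply
\begin{equation}
P_{ij}n^j\stackrel{\Sigma}{=}0 .
\label{free}
\end{equation}
Any source can be approximated in $C^2$ by smooth ones. To do so, subtract a smooth source with nearly the same second derivatives on $\Sigma$, cut off the difference near $\Sigma$, mollify it, and average over the symmetry group.

The linearization of $R$ and its adjoint are
\begin{equation}
Lw=\nabla^i\nabla^jw_{ij}-\Delta\tr w-R^{ij}w_{ij},\qquad
(L^*V)_{ij}=\nabla_i\nabla_jV-g_{ij}\Delta V-VR_{ij}.
\end{equation}
Solutions of $L^*V=0$, or equivalently of
\begin{equation}
\nabla_i\nabla_jV=V\left(R_{ij}-\tfrac12Rg_{ij}\right),
\label{pot}
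\end{equation}
are called static potentials. On a connected region such a $V$ is determined by $V$ and $dV$ at one point. The divergence of $L^*V=0$ gives $V\,dR=0$, so a nontrivial potential can exist only if $R$ is constant.

If $V$ is a static potential of a metric $g^\circ$ on $\Omega$, integration by parts yields
\begin{equation}
\int_\Omega V\left[R(g^\circ+w)-R(g^\circ)\right]={\cal F}(V,w)+O(\|w\|_{C^2}^2),
\label{flux}
\end{equation}
where ${\cal F}$ is linear in the values of $w$ and of its first derivatives on $\Sigma$. In particular
\begin{equation}
{\cal F}(V,\omega g^\circ)=2\oint_\Sigma\left(\omega\,\partial_nV-V\partial_n\omega\right).
\label{fluxc}
\end{equation}

We shall use three lemmas. In them $H^k$ is the Sobolev space, and $H^k_0$ is the closure in it of the fields with compact support in the interior. Recall that $H^{k+2}\subset C^k$. We denote by $\xi\geq0$ the distance to $\Sigma$ in some smooth metric on $\Omega$. A collar is a set $\{\xi\le{\rm const}\}$, and $\kappa$ is a constant.

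\begin{lemma}\label{l1}
Let $W$ be a compact connected region with smooth boundary, $k\ge2$, and $g^\circ$ a metric of class $C^{k+4}$ on $W$. Let ${\cal K}$ be the space of its invariant static potentials. Let $Z$ be a space of smooth functions with compact support in the interior of $W$, in duality with ${\cal K}$ under $\int V\zeta$. Then $(w,\zeta)\mapsto Lw-\zeta$ maps $H_0^{k+2}\times Z$ onto $H^k_0$. Moreover, if $g$ is close to $g^\circ$ in $H^{k+2}$ and $f$ is small in $H^k_0$, there are $w\in H^{k+2}_0$ and $\zeta\in Z$, depending continuously on $(g,f)$, such that
\[
R(g+w)=R(g)+f+\zeta,\qquad \|w\|_{H^{k+2}}+\|\zeta\|_{H^k}\le C\|f\|_{H^k}.
\]
\end{lemma}

\begin{lemma}\label{l2}
Let $g$ be a smooth metric on a collar and $k\geq2$. There is a smooth function $\varphi=O(\xi^2)$, supported in any prescribed smaller collar and depending continuously on $(g,\kappa)$, such that $R(e^\varphi g)-\kappa=O(\xi^k)$. For some $l=l(k)$ one has $\|\varphi\|_{C^{k+2}}\le C\|R(g)-\kappa\|_{C^l}$, with $C$ uniform when $\kappa$ and the $C^{l+2}$ norms of $g$ and $g^{-1}$ are bounded.
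\end{lemma}

\begin{lemma}\label{l3}
Let $\bar g$ be a smooth metric on $\Omega$ with $R(\bar g)>\kappa$. Let $g_1$ be a metric of class $C^l$, $l\ge3$, on a collar, with $R(g_1)=\kappa$. Suppose that $g_1=\bar g$ at the points of $\Sigma$, and that the mean curvatures satisfy $\bar H>H_1$. Then there are metrics $g_2$ of class $C^{l-1}$ on $\Omega$, uniformly as close to $\bar g$ as desired, with $R(g_2)\ge\kappa$ and $g_2=g_1$ near $\Sigma$.
\end{lemma}

\section{Homogeneous sources with a prescribed boundary}
We shall now find which constant densities are compatible with a given exterior and a given surface $\Sigma$. The only assumption is that $H$ does not vanish identically.

\begin{theorem}\label{t1}
Let $\mu_0$ be a constant, and suppose that one of the following holds:

(a) there is a source with $\mu>\mu_0$ on $\Omega$, or a smooth source with $\mu\ge\mu_0$;

(b) there is a smooth metric $\bar g$ on $\Omega$ with $R(\bar g)>16\pi\mu_0$, which induces on $\Sigma$ the same metric as $g_E$ and has $\bar H>H$.

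Then for every $k\geq 2$ there is a source of class $C^k$ with $\mu\equiv\mu_0$. In case (a) its metric can be taken uniformly as close as desired to that of the given source.
\end{theorem}

Thus, if we define
\begin{equation}
\mu_*=\sup_{\rm all\ sources}\ \min_\Omega\mu ,
\label{mustar}
\end{equation}
homogeneous sources exist for every $\mu_0<\mu_*$, and evidently for no $\mu_0>\mu_*$.

For the proof put $\kappa=16\pi\mu_0$. Since $\mu$ does not involve $A$, only $g$ has to be constructed. For $A$ we may take any smooth positive function with the right boundary data, close to the given one in case (a).

Let us first reduce (a) to (b). Suppose that $g$ is smooth and $R\ge\kappa$. If $R$ is constant, either there is nothing to prove or the inequality is strict. Otherwise there are no static potentials, and $L$ is onto $H^2_0$ by Lemma \ref{l1}. A tensor equal to $-\xi^2g$ near $\Sigma$ has $Lw>0$ on $\Sigma$. Adding to it a suitable element of $H_0^4$ we get $Lw>0$ on all of $\Omega$, and then $g+\varepsilon w$ is a source with $R>\kappa$ for small $\varepsilon>0$. After smoothing we therefore have, in all cases, a smooth source with $R>\kappa$. Multiplying its metric by a factor close to $1$, and equal to $1-\varepsilon\xi$ near $\Sigma$, we obtain a metric $\bar g$ as in (b).

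Assume then (b). After a diffeomorphism which fixes the points of $\Sigma$ and aligns the normals, $\bar g=g_E$ on $\Sigma$. (No diffeomorphism is needed in case (a).) Let $\xi$ be the distance to $\Sigma$ for $\bar g$.

{\it A homogeneous layer without static potentials.} Choose a closed band $I\subset\Sigma$, away from the poles, on which $H\ne0$. Let $e_1,e_2$ be its meridional and azimuthal unit vectors, and let $\tau$ be a smooth symmetric tensor equal to $e_1\otimes e_1-e_2\otimes e_2$ on $I$. Extend $g_E$ smoothly into $\Omega$, add $\lambda\xi^2\tau$ with $\lambda$ constant, and apply Lemma \ref{l2} on a thin collar. This gives a smooth metric $g^\lambda$, which matches the exterior and has $R(g^\lambda)-\kappa=O(\xi^{k+4})$. On $I$, the components $R_{nn}$ and $R_{n1}$ are fixed by $\kappa$ and the Gauss--Codazzi equations, whereas $R_{11}-R_{22}=r_0-2\lambda$ with $r_0$ independent of $\lambda$.

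Let $V$ be an invariant static potential of $g^\lambda$, and put $v=V|_I$ and $p=\partial_nV|_I$. Denote by $k_1,k_2$ the principal curvatures, and by a prime the derivative with respect to arc length along the meridian. From (\ref{pot}) we get
\begin{align}
p'-k_1v'&=R_{n1}v,\label{o1}\\
v''+\frac{D'}{D}v'+Hp&=-R_{nn}v,\label{o2}\\
v''-\frac{D'}{D}v'+(k_1-k_2)p-r_0v&=-2\lambda v.\label{o3}
\end{align}
The solutions of (\ref{o1}), (\ref{o2}) form a three--dimensional space which does not depend on $\lambda$. Since $H\neq0$, $\max_I|v|$ is a norm on it, and the left side of (\ref{o3}) is bounded by $C\max_I|v|$. Fix $\lambda>C/2$. Then $v=p=0$, and hence $V\equiv0$. Observe that this argument involves only the derivatives of the metric up to second order on $\Sigma$.

Let $\chi$ be a cutoff function equal to $1$ near $0$. The function $f=\chi(\xi/\delta)[\kappa-R(g^\lambda)]$ belongs to $H_0^{k+4}$, with norm $O(\delta^{1/2})$. For small $\delta$ apply Lemma \ref{l1} on the collar, with $k+4$ in place of $k$. As $\zeta$ vanishes near $\Sigma$, the metric $g_1=g^\lambda+w$, of class $C^{k+4}$, has $R=\kappa$ near $\Sigma$. It agrees with $g^\lambda$ to second order on $\Sigma$, and so it has no invariant static potential on any collar.

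Lemma \ref{l3} now gives a metric $g_2$ of class $C^{k+3}$ on $\Omega$, close to $\bar g$, with $R(g_2)\ge\kappa$. On some collar $W=\{\xi\le\xi_0\}$ we have $g_2=g_1$ and $R=\kappa$.

{\it Removal of the excess density.} Off the axis we can write locally $g_2=E^2dz^2+F^2dy^2+D^2d\phi^2$, where $y$ is constant along the gradient lines of $z$. Take a smooth function $\alpha$, whose support avoids $W$ and the axis, and make the replacement
\begin{equation}
F\to Fe^{\sigma},\qquad D\to De^{-\sigma},\qquad \sigma=\frac{\alpha}{N}\sin Nz .
\label{wave}
\end{equation}
This does not depend on the choice of $y$, and it preserves the volume element. The terms of $R$ containing $z$ derivatives are
\[
-\frac{2}{E^2}\left[\frac{F_{zz}}F+\frac{D_{zz}}D+\frac{F_zD_z}{FD}-\frac{E_z}{E}\left(\frac{F_z}F+\frac{D_z}D\right)\right].
\]
Under (\ref{wave}) the bracket increases by $\sigma_z^2+\sigma_z\partial_z\ln(F/D)$, and the other terms of $R$ change by $O(1/N)$. The new scalar curvature is therefore
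\begin{equation}
R(g_2)-\frac2{E^2}\left[\alpha^2\cos^2Nz+\alpha\cos Nz\;\partial_z\ln\frac FD\right]+O(1/N),
\end{equation}
and it tends weakly to $R(g_2)-\alpha^2/E^2$ as $N\to\infty$. Note that $E^{-1}\partial_z\ln(F/D)$ is bounded on $\Omega$, being the difference of the principal curvatures of the surfaces $z={\rm const}$.

Choose uniformly bounded amplitudes with $\alpha_j^2/E^2\to R(g_2)-\kappa$ in $L^2$, and then let $N_j$ grow fast enough. We obtain metrics $h_j$, equal to $g_1$ on $W$, which converge uniformly to $g_2$ and have uniformly bounded first derivatives. The functions $f_j=R(h_j)-\kappa$ are uniformly bounded, and tend weakly to zero in $L^2$.

{\it The exact solution.} Remove from $\Omega$ a collar of width less than $\xi_0/4$, in such a way that $\kappa/2$ is not a Dirichlet eigenvalue of $-\Delta_{g_2}$ on the remaining region $\Omega'$. This excludes only countably many widths, because each eigenvalue increases strictly as the region shrinks. The metric $(1+u)^4h_j$ has scalar curvature $\kappa$ if
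\begin{equation}
{\cal L}_ju\equiv(-8\Delta_{h_j}-4\kappa+f_j)u=-f_j+\kappa\left[(1+u)^5-1-5u\right].
\label{yam}
\end{equation}
We solve this with $u=0$ on $\partial\Omega'$.

Since the inclusion $H^1\subset L^4$ is compact, multiplication by $f_j$ tends to zero in norm as a map $H^1_0\to H^{-1}$. Hence ${\cal L}_j$ converges in that norm to the invertible operator $-8\Delta_{g_2}-4\kappa$. The $H^2$ estimate for equations with Lipschitz leading coefficients then shows that, for large $j$, the maps ${\cal L}_j^{-1}:L^2\to H^2\subset C^0$ are uniformly bounded. The functions ${\cal L}_j^{-1}f_j$ are bounded in $H^2$ and tend to zero in $H^1$, so they tend to zero uniformly. The last term of (\ref{yam}) is of second order in $u$, and the contraction principle in $C^0$ gives invariant solutions $u_j\to0$. By elliptic regularity they are locally in $H^{k+2}$. On $W\cap\Omega'$ we have $f_j=0$ and $h_j=g_1$, so interior estimates give $u_j\to0$ in $H^{k+2}$ on $\xi_0/3\le\xi\le2\xi_0/3$.

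Finally, let $\chi$ be a smooth function which vanishes on the collar $\xi\le0.4\,\xi_0$ and equals $1$ outside the collar $\xi\le0.6\,\xi_0$. The metrics $\hat h_j=(1+\chi u_j)^4h_j$ match the exterior, and have $R=\kappa$ except where $\chi$ varies. On $W'=\{\xi\le2\xi_0/3\}$ they tend to $g_1$ in $H^{k+2}$, and $\kappa-R(\hat h_j)\to0$ in $H^k_0(W')$. For $g_1$ on $W'$ we have ${\cal K}=0$, and so $Z=0$. Lemma \ref{l1} gives $w_j\to0$ in $H^{k+2}_0(W')$ with $R(\hat h_j+w_j)=\kappa$. Extending $w_j$ by zero we obtain the required source, and Theorem \ref{t1} is proved.

It should be stressed that this construction gives no bound on the stresses. They will be controlled in the next two sections.

\section{The incompressible star with an isotropic core}
We start from the incompressible sphere in isotropic coordinates, taking its coordinate radius as the unit of length. Let $e$ be the flat metric and $\beta=M/2$. The exterior is
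\begin{equation}
g^S=\left(1+\frac\beta r\right)^4e,\qquad A^S=\frac{r-\beta}{r+\beta}.
\end{equation}
For $b>0$ consider the interior Schwarzschild solutions
\begin{equation}
g^b=\frac{(1+\beta)^6}{(1+br^2)^2}\,e,\qquad
A^b=\frac32\,\frac{1-\beta}{1+\beta}-\frac12\,\frac{1-br^2}{1+br^2},\qquad
16\pi\mu^b=\kappa_b=\frac{24\,b}{(1+\beta)^6}.
\label{int}
\end{equation}
The one with $b=\beta$ is a source of $(A^S,g^S)$, with $\Sigma$ at $r=1$. It is regular for $\beta<1/2$, which is the Buchdahl limit, and its pressure is
\begin{equation}
P^\beta(r)=\frac{\mu^\beta\beta(1-r^2)}{(1+\beta)(1+\beta r^2)A^\beta},\qquad
\frac{P^\beta(0)}{\mu^\beta}=\frac{\beta}{1-2\beta}.
\label{pres}
\end{equation}

\begin{theorem}\label{t2}
Fix $k\ge3$, $\beta_0<1/2$ and $d,\eta\in(0,1/10)$. There are $l$ and $\delta_0>0$ with the following property. Let $0<\beta\le\beta_0$ and $0<\delta\le\delta_0\beta^2$, and let a Weyl metric differ from $(A^S,g^S)$ by at most $\delta$ in $C^l$ on $3/4\le r\le5/4$. Then it has a source of class $C^k$, bounded by a unit coordinate sphere whose center is displaced along the axis by $O(\delta/\beta)$. With $r$ measured from that center:

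(i) $\mu$ is constant, and $|\mu-\mu^\beta|\le\eta\mu^\beta$;

(ii) for $r\le1-d$ the source is one of the perfect fluids (\ref{int});

(iii) the three principal stresses are positive for $r<1$, and differ from $P^\beta(r)$ by at most $\eta P^\beta(0)$.
\end{theorem}

The weak and strong energy conditions are thus satisfied. By (\ref{pres}), so is the dominant one if $\beta_0<1/3$ and $\eta$ is small. In the proof all constants are uniform in $\beta\le\beta_0$.

{\it The metric.} We introduce two small parameters $s,p$, and put $b=\beta+s$ and $a=p/\beta$. Let $(\hat A,\hat g)$ be the exterior evaluated at the point translated by $a$ along the axis. Near $r=1$,
\begin{equation}
\hat g-g^S=a\,\omega\,g^S+O(\delta+\beta a^2),\qquad \omega=-\frac{4\beta\cos\theta}{r(r+\beta)} .
\label{shift}
\end{equation}
Let $\chi(r)$ be a cutoff function equal to $1$ near $r=1$ and supported in $r>1-d$. Define
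\begin{equation}
g'=g^b+\chi\,(g^\beta-g^b+\hat g-g^S),\qquad A'=A^b+\chi\,(A^\beta-A^b+\hat A-A^S).
\end{equation}
This pair matches $(\hat A,\hat g)$. It differs from $(A^\beta,g^\beta)$ by $O(\epsilon)$ in $C^l$, where $\epsilon=\delta+|s|+|p|$.

The invariant static potentials of $g^\beta$ are spanned by
\begin{equation}
V_0=\frac{1-\beta r^2}{1+\beta r^2},\qquad V_1=\frac{r\cos\theta}{1+\beta r^2}.
\end{equation}
On the crust $W=\{1-d\le r\le1\}$ we may take $Z$ to be spanned by $\chi_1$ and $z\chi_1$, where $\chi_1\ge0$ is a radial bump function. Apply Lemma \ref{l2} to $g'$ with $\kappa=\kappa_b$, and then Lemma \ref{l1} on $W$ with $f=\kappa_b-R(e^\varphi g')$. Finitely many of the neighborhoods in Lemma \ref{l1} cover the compact family $g^\beta$, $0\le\beta\le\beta_0$, so the constants are uniform. The result is a metric $g$, continuous in $(s,p)$, which matches $\hat g$, equals $g^b$ in the core, and satisfies
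\begin{equation}
R(g)=\kappa_b+\zeta,\qquad \zeta\in Z,\qquad \|g-g^\beta\|_{C^k}=O(\epsilon).
\end{equation}

It remains to make $\zeta$ vanish. On $r=1$ we have $\omega\,\partial_rV_1-V_1\partial_r\omega=-12\beta\cos^2\theta/(1+\beta)^3$, and (\ref{fluxc}) gives
\begin{equation}
{\cal F}(V_0,\omega g^\beta)=0,\qquad {\cal F}(V_1,\omega g^\beta)=-\frac{32\pi\beta}{1+\beta}.
\end{equation}
Now $g-g^\beta$ agrees to first order on $\Sigma$ with (\ref{shift}). Using (\ref{flux}) and $\int_\Omega V_1=0$ we find
\begin{align}
\int V_0\zeta&=-\frac{24\,s}{(1+\beta)^6}\int_\Omega V_0+O(\delta+p^2/\beta+\epsilon^2),\label{z0}\\
\int V_1\zeta&=-\frac{32\pi\,p}{1+\beta}+O(\delta+p^2/\beta+\epsilon^2).\label{z1}
\end{align}
On the square $|s|,|p|\le\Lambda\delta$, with $\Lambda\ge1$, the errors are at most $C(1+\Lambda^2\delta_0)\delta$, and $|a|\le\Lambda\delta_0$. Choose first $\Lambda$ large and then $\delta_0$ small. Then (\ref{z0}) has opposite signs on the sides $s=\pm\Lambda\delta$, and so has (\ref{z1}) on the sides $p=\pm\Lambda\delta$. By the Poincar\'e--Miranda theorem both vanish at some point, and there $\zeta=0$. This proves (i) and (ii), with $\epsilon=O(\delta)$.

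{\it The stresses.} Since $P^\beta$ vanishes on $\Sigma$, positivity does not follow from continuity alone. We take
\begin{equation}
A=A'+\nu\beta^2\chi\,(1-r)^2 ,
\end{equation}
with a small constant $\nu>0$. This affects neither the matching nor the density.

Let $\bar P_{ij}$ be the stress of the spherical pair $(A^\beta+\nu\beta^2\chi(1-r)^2,\,g^\beta)$. By (\ref{ein}), in the crust the added term changes the radial pressure by $O(\nu\beta^2(1-r))$. It changes the tangential pressure by $2\nu\beta^2|dr|^2/A^\beta+O(\nu\beta^2(1-r))$. In view of (\ref{pres}), for small $\nu$ the radial pressure is at least $c\beta^2(1-r)$ and the tangential one is at least $c\nu\beta^2$, with $c>0$.

Since $k\ge3$, we have $P_{ij}-\bar P_{ij}=O(\delta)$ in $C^1$. Let $n$ and $\bar n$ be the unit normals to the spheres $r={\rm const}$ for $g$ and $g^\beta$. By (\ref{free}), $P_{ij}n^j-\bar P_{ij}\bar n^j$ vanishes on $\Sigma$, and so it is $O(\delta(1-r))$. Thus, for any unit vector $T$ tangent to those spheres,
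\begin{equation}
P_{nn}\ge(c\beta^2-C\delta)(1-r),\qquad |P_{nT}|\le C\delta(1-r),\qquad P_{TT}\ge c\nu\beta^2-C\delta .
\end{equation}
If $\delta_0$ is small compared with $\nu$, then $P_{ij}$ is positive definite in the crust for $r<1$. In the core this is immediate, because $P^\beta\geq c\beta^2d$ there. Finally $P_{ij}-P^\beta g_{ij}=O((\nu+\delta_0)\beta^2)$ everywhere, which gives (iii) and completes the proof.

The theorem reaches every compactness below the Buchdahl limit. Its uniformity as $\beta\to0$ allows us to drop any hypothesis on the higher multipole moments.

\begin{corollary}\label{c1}
Let $\psi=\sum_{n\ge0}a_nr^{-n-1}P_n(\cos\theta)$ converge for large $r$, and let $M=-a_0$. If $M>0$, the Weyl metric has sources of every sufficiently large radius with the properties (i)--(iii), obeying the weak, strong and dominant energy conditions. If $M\le0$, it has no source of positive density.
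\end{corollary}

Indeed, for $M>0$ a translation makes $a_1=0$. The potentials then differ from those of the Schwarzschild metric of mass $M$ by
\begin{equation}
\psi-\psi^S=Q\,r^{-3}P_2(\cos\theta)+O(r^{-4}),\qquad \Gamma-\Gamma^S=O(r^{-4}),
\label{quad}
\end{equation}
where $Q$ is the quadrupole moment, up to a sign convention. The two metrics differ by $O(r^{-3})$, with the corresponding decay of all derivatives. This remains true in the isotropic coordinates defined by $\rho=(r-M^2/4r)\sin\theta$, $z=(r+M^2/4r)\cos\theta$. Taking a large radius $r_1$ as the unit of length, we have $\beta=M/2r_1$ and $\delta=O(\beta^3)$, so that Theorem \ref{t2} applies. The last assertion is the positive mass theorem, which holds for piecewise regular metrics matched as here \cite{miao}.

\section{Incompressible spheroids}
The stars just obtained are almost round. We shall now see that, in a weak field, the shape may be prescribed.

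Let $\Omega$ be any body of revolution in flat space, diffeomorphic to a ball and with analytic boundary, for instance an oblate or prolate spheroid of any eccentricity. Let $U$ be its Newtonian potential for unit density, so that $\Delta U=4\pi$ in $\Omega$. By the Cauchy--Kovalevskaya theorem the exterior potential continues harmonically across $\Sigma$. We call this continuation $U_E$.

\begin{theorem}\label{t3}
For each $k\geq2$ and all small $\varepsilon>0$, the Weyl metric with $\psi=\varepsilon U_E$ has a source of class $C^k$, occupying a translate of $\Omega$ by $O(\varepsilon)$. Its density is a constant $\mu=\varepsilon+O(\varepsilon^2)$, and $P_{ij}=O(\varepsilon^2)$. In particular the weak, strong and dominant energy conditions hold.
\end{theorem}

To prove it, place the origin at the centroid. Let $(\hat A,\hat g)$ be the exterior translated by $a$, and put $\kappa=16\pi(\varepsilon+s)$, where $|a|\le\Lambda\varepsilon$, $|s|\le\Lambda\varepsilon^2$ and $\Lambda\varepsilon$ is small. With a cutoff function $\chi$ supported near $\Sigma$ and equal to $1$ close to it, define
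\begin{equation}
g'=(1-2\varepsilon U)e+\chi\left[\hat g-(1-2\varepsilon U_E)e\right],\qquad
A=1+\varepsilon U+\chi\left[\hat A-1-\varepsilon U_E\right].
\end{equation}
This pair matches the exterior, and $R(g')-\kappa=O(\Lambda\varepsilon^2)$. Apply Lemma \ref{l2}, and then Lemma \ref{l1} with $W=\Omega$ and $g^\circ=e$, for which ${\cal K}$ is spanned by $1$ and $z$. We get a matched metric $g=g'+O(\Lambda\varepsilon^2)$ with $R(g)=\kappa+\zeta$.

By (\ref{fluxc}) and Green's formula, ${\cal F}(V,g-e)$ equals $16\pi\varepsilon$ times the integral of $V$ over the body displaced by $-a$, up to $O(\varepsilon^2)$. So (\ref{flux}) gives
\begin{equation}
\int\zeta=-16\pi|\Omega|\,s+O(\varepsilon^2),\qquad \int z\,\zeta=-16\pi|\Omega|\,\varepsilon a+O(\varepsilon^2),
\end{equation}
with constants independent of $\Lambda$. As before, for a fixed large $\Lambda$ there is a choice of $(s,a)$ with $\zeta=0$. Then $g=(1-2\varepsilon U)e+O(\varepsilon^2)$ and $A=1+\varepsilon U+O(\varepsilon^2)$ in $C^2$. The terms of order $\varepsilon$ cancel in the second equation (\ref{ein}), and the theorem follows.

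\section{The limit of compactness for the $\gamma$ metric}
We next apply Theorem \ref{t1} in a strong field. The $\gamma$ metric \cite{zipoy,voorhees}, with $\gamma>0$, has mass $M=\gamma m$ and $|Q|=|1-\gamma^2|M^3/3\gamma^2$. In prolate spheroidal coordinates $(x,\theta)$, $x>1$, it reads
\begin{equation}
A_E=\left(\frac{x-1}{x+1}\right)^{\gamma/2},\qquad
g_E=\ell^2\left[E^2\left(\frac{dx^2}{x^2-1}+d\theta^2\right)+\sin^2\theta\,d\phi^2\right],
\end{equation}
where
\[
\ell=\frac{m\sqrt{x^2-1}}{A_E},\qquad E^2=q^{\gamma^2-1},\qquad q=\frac{x^2-1}{x^2-\cos^2\theta}.
\]
Let $\Sigma$ be an equipotential surface $x={\rm const}>\max(1,\gamma)$, and put $v=\sqrt{1-x^{-2}}$. Then $q$ ranges from $v^2$ at the equator to $1$ at the poles. From $\ell EH=\sqrt{x^2-1}\,\partial_x\ln(\ell^2E)$ and $\ell^2E^2K=1+\cot\theta\,E_\theta/E$ we obtain
\begin{align}
\ell E\sqrt{x^2-1}\;H&=2(x-\gamma)-(1-\gamma^2)\,x\,(1-q),\label{H}\\
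\ell^2E^2(x^2-1)\,K&=\gamma^2(x^2-1)+(1-\gamma^2)\,x^2q.\label{K}
\end{align}
The right side of (\ref{K}) equals $x^2-\gamma^2$ at the poles and $x^2-1$ at the equator, so $K>0$. Hence $\Sigma$ is isometric to a convex surface of revolution in flat space, with mean curvature $H_0\ge2\sqrt K$.

Suppose that $2\sqrt K>H$. On the flat region enclosed by that surface, solve $\Delta u=-1$ with $u=0$ on the boundary. For small $\varepsilon>0$ the metric $(1+\varepsilon u)^4e$ satisfies hypothesis (b) of Theorem \ref{t1}, with some $\mu_0>0$. Now, by (\ref{H}) and (\ref{K}), $E(2\sqrt K-H)$ is a concave function of $q$, and it is enough to check its sign at the two ends. At the poles it is positive, and $H>0$ there. At the equator the right side of (\ref{H}) equals $x[v^2+(1-\gamma/x)^2]$. Therefore {\it a homogeneous source of positive density exists whenever}
\begin{equation}
v^2+\left(1-\frac\gamma x\right)^2<2v .
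\label{suf}
\end{equation}
For $\gamma\ge1$ this holds for all $x>\gamma$, because then $0<1-\gamma/x\le v^2$.

For $\gamma<1$ there is an obstruction. The theorem of Shi and Tam \cite{st} states that a compact three--manifold with $R\ge0$, whose boundary has $K>0$ and $H>0$, satisfies $\oint H\le\oint H_0$. It applies, after smoothing, to any source of positive density. The right side of (\ref{H}) is now smallest at the equator, so that $H>0$ and
\begin{equation}
\oint H\ge\frac{4\pi\ell}{v}\left[v^2+\left(1-\frac\gamma x\right)^2\right].
\end{equation}
For the flat embedding write $D'=\cos\vartheta$, the prime denoting $d/ds$ along the meridian. The principal curvatures are $\vartheta'$ and $\sin\vartheta/D$, and an integration by parts gives
\[
\oint H_0=2\pi\int\Psi(D')\,ds,\qquad \Psi(c)=c\arcsin c+\sqrt{1-c^2}.
\]
The function $\Psi$ increases with $|c|$, and $\int_0^\pi\Psi(\cos\theta)d\theta=4$. Here $D'=\cos\theta/E$, $ds=\ell E\,d\theta$ and $1\le E\le v^{\gamma^2-1}$. Thus $\oint H_0\le8\pi\ell\,v^{\gamma^2-1}$, and {\it a source of positive density, homogeneous or not, can exist only if}
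\begin{equation}
v^2+\left(1-\frac\gamma x\right)^2\le2v^{\gamma^2}.
\label{nec}
\end{equation}

Let $v_*$ be the infimum of the values of $v$ for which such a source exists. From (\ref{nec}), $v_*\ge[(1-\gamma)^2/2]^{1/\gamma^2}$. On the other hand, for any $\eta>0$ the value $v=(1+\eta)(1-\gamma)^2/2$ satisfies (\ref{suf}) when $\gamma$ is close enough to $1$. Hence $v_*\sim(1-\gamma)^2/2$. The surface redshift is given by $1+z_\Sigma=[(1+1/x)/v]^\gamma$, and so its supremum obeys
\begin{equation}
z_{\max}\sim\frac{4}{(1-\gamma)^2}\sim\frac{16M^6}{9Q^2}\qquad(\gamma\to1^-).
\label{zmax}
\end{equation}
The law is the same whether all positive densities or only homogeneous ones are admitted. For $\gamma=1$, positivity of the density sets no bound on the redshift. Any prolate deformation within this family produces one.

\section{The structure scalars and the inhomogeneity factors}
The scalars $X_{TF1},X_{TF2},X_{TF3}$ of \cite{hdio} are the components of the trace--free part $X_{\langle ij\rangle}$ of the tensor built from the double dual of the Riemann tensor. In a static spacetime $X_{ij}=-(R_{ij}-\frac12Rg_{ij})$, and the contracted Bianchi identity gives
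\begin{equation}
\frac{8\pi}3\nabla_i\mu=-\nabla^jX_{\langle ij\rangle}.
\label{div}
\end{equation}
So the vanishing of the three scalars implies homogeneity. The converse is asserted in \cite{hdio}, but it does not hold.

It already fails locally, for analytic metrics. For $A=B=1$ and $D=c^{-1}\sin(c\,r\sin\theta)$, space is the product of a two--sphere and a line. Then $8\pi\mu=c^2$, while $X_{\langle ij\rangle}\neq0$. Requiring isotropy at the center does not help. For $A=1$ and $g=[1+r^nP_n(\cos\theta)]^4e$, with $n\ge3$, one has $\mu=0$ near the origin, while $X_{\langle ij\rangle}$ is nonzero and of order $r^{n-2}$.

It also fails for complete stars obeying the energy conditions. Take the sources of Corollary \ref{c1} for an exterior with $Q\ne0$, and suppose that $X_{\langle ij\rangle}=0$. Then $X_{nn}=8\pi\mu/3$ is constant on $\Sigma$. By the Gauss equation $X_{nn}$ is continuous across $\Sigma$, and outside it equals $-A_E^{-1}n^in^j\nabla_i\nabla_jA_E$. In units of $r_1$ the displacement of the center is $a=O(\beta^2)$, and (\ref{shift}), (\ref{quad}) give
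\begin{equation}
-X_{nn}\stackrel{\Sigma}{=}c_0+c_1\cos\theta+\frac{96\,Q}{M^3}\,\beta^3P_2(\cos\theta)+O(\beta^4),
\end{equation}
with $c_0,c_1$ independent of $\theta$. For small $\beta$ this is not constant, which is a contradiction. Accordingly, the inhomogeneity factors are the two components of the divergence in (\ref{div}), and not the three scalars themselves.

\section{Conclusions}
We have seen that, for a Weyl exterior cut at a given surface, requiring a constant density is no more restrictive than requiring the same constant as a lower bound. The admissible values form a half--line ending at (\ref{mustar}), or the whole line if $\mu_*$ is infinite.

If the boundary may be chosen, positivity of the mass is the only condition for an asymptotically flat Weyl metric to have an incompressible source with positive pressures obeying the energy conditions. The anisotropy, which cannot be removed altogether \cite{lindblom}, can be made as small and as superficial as desired. We have also obtained incompressible spheroids of any eccentricity, found the sharp law (\ref{zmax}) relating compactness and quadrupole moment for the prolate $\gamma$ metric, and corrected the identification of the inhomogeneity factors.

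Our sources have any prescribed finite order of differentiability. Those of sections III and VI are not claimed to satisfy any condition on the stresses. The following questions remain open:
\begin{itemize}
\item Which densities below $\mu_*$ survive, far from spherical symmetry, when the dominant energy condition is imposed?
\item When is $\mu_*$ attained?
\item Does (\ref{zmax}) extend to other exteriors, or to boundaries which are not equipotential?
\item Can a source with $X_{\langle ij\rangle}=0$, or a conformally flat one, have a non--spherical asymptotically flat exterior?
\end{itemize}

\appendix*
\section{Proofs of the auxiliary lemmas}
{\it Lemma \ref{l1}.} We use the following theorem of Ne\v cas \cite{necas,ag}. On a bounded Lipschitz domain, and for any integer $j$, a distribution $V\in H^{j-1}$ whose gradient is in $H^{j-1}$ belongs to $H^j$, and
\[
\|V\|_{H^j}\le C\left(\|\partial V\|_{H^{j-1}}+\|V\|_{H^{j-1}}\right).
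\]
Ignore the symmetry for the moment. The adjoint of $L:H_0^{k+2}\to H_0^k$ is $L^*:H^{-k}\to H^{-k-2}$, and
\[
\nabla_i\nabla_jV=(L^*V)_{ij}-\tfrac12g_{ij}\tr L^*V+V\left(R_{ij}-\tfrac12Rg_{ij}\right).
\]
Two applications of the inequality give
\[
\|V\|_{H^{-k}}\le C\left(\|L^*V\|_{H^{-k-2}}+\|V\|_{H^{-k-1}}\right).
\]
The inclusion $H^{-k}\subset H^{-k-1}$ is compact, so $L^*$ has closed range and finite--dimensional kernel. Repeated use of the same theorem shows that the elements of the kernel are $C^2$ up to the boundary. By the closed range theorem, the range of $L$ is their annihilator. Averaging over the symmetry group, we see that an invariant $f$ equals $Lw$, with $w$ invariant, exactly when $f$ annihilates ${\cal K}$. This is the first assertion.

Since $H^k$ is an algebra, $(g,w)\mapsto R(g+w)-R(g)$ is a smooth map from a neighborhood of $(g^\circ,0)$ in $H^{k+2}\times H_0^{k+2}$ into $H^k$. Its values lie in $H^k_0$, because this is so when $w$ has compact support. The implicit function theorem, applied on a complement of the kernel of $(w,\zeta)\mapsto Lw-\zeta$, gives a solution which is smooth in $(g,f)$ and vanishes for $f=0$. The estimate follows.

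{\it Lemma \ref{l2}.} The equation $R(e^\varphi g)=\kappa$ reads
\[
2\Delta\varphi+\tfrac12|\nabla\varphi|^2+\kappa(e^\varphi-1)=R(g)-\kappa .
\]
Insert $\varphi=\sum_{j=2}^{k+1}\xi^j\varphi_j$, where the $\varphi_j$ are functions on $\Sigma$. The coefficient of $\xi^{j-2}$ on the left is $2j(j-1)|d\xi|^2\varphi_j$, plus a polynomial without constant term in $\varphi_2,\dots,\varphi_{j-1}$ and their derivatives. This determines the $\varphi_j$ successively, with the stated bound and continuity. It only remains to multiply by a cutoff function.

{\it Lemma \ref{l3}.} Let $\xi$ be the distance for $\bar g$, and write $g_1=\bar g+\xi T$, with $T$ of class $C^{l-1}$. We take $g_2=\bar g+f(\xi)T$ with $0\le f\le\xi$. Its scalar curvature has the form
\[
R(g_2)=-Sf''+\Phi(x,f,f'),\qquad S=|d\xi|^2\tr T-T(\nabla\xi,\nabla\xi),
\]
where $S$ is computed with $g_2$, and $\Phi$ is uniformly Lipschitz in $(f,f')$ for bounded $f'$. On $\Sigma$ we have $S=2(\bar H-H_1)$. So $S\ge S_0>0$ on a fixed collar $\xi\le\xi_1<1$. Moreover $\Phi(x,\xi,1)=\kappa$, and $\Phi(x,0,0)=R(\bar g)\ge\kappa+c$ for some $c>0$.

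Choose a smooth function $y(s)$, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$, with $y'<0$ in between and $y=1-e^{-1/(s-1)}$ for $s$ slightly above $1$. For $\xi\le2\delta$ define $f$ by $f(0)=0$ and $f'=y(\xi/\delta)$. Since $0\le\xi-f\le1-y$, we have the two bounds
\[
R(g_2)-\kappa\ge c-C(y+\delta),\qquad R(g_2)-\kappa\ge \frac{S_0}{\delta}|y'|-C(1-y).
\]
For small $\delta$ the first is nonnegative where $y\le c/2C$. Elsewhere $|y'|\ge c'(1-y)$, with $c'>0$ independent of $\delta$, and so the second is nonnegative.

For $\xi\ge2\delta$ put $f=f(2\delta)\chi(\xi)$, where $\chi$ is a fixed cutoff function, equal to $1$ for $\xi\le\xi_1/2$ and supported in $\xi<\xi_1$. There $g_2-\bar g=O(\delta)$ in $C^2$, so that $R(g_2)>\kappa$. Finally $g_2=g_1$ for $\xi\le\delta$, and $g_2-\bar g=O(\delta)$ uniformly on $\Omega$.

\end{document}
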